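\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\CC{\mathbb C}\def\FF{\mathbb F}
\def\G{\Gamma}\def\La{\Lambda}\def\vr{\varphi}\def\ep{\epsilon}
\def\M{\mathcal M}\def\R{\mathcal R}\def\E{\mathcal E}\def\Z{\mathcal Z}
\def\bc{\mathbf c}\def\be{\mathbf e}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Mr}{\ol{\M}^{r}_{g,n}(\R)}
\newcommand{\Rt}{\mathrm{Root}^{r,\mathrm{trop}}_g(\R)}
\newcommand{\Rtb}{\ol{\mathrm{Root}}^{r,\mathrm{trop}}_g(\R)}
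\newcommand{\ER}{\mathrm{ERoot}^{r,\mathrm{trop}}_g(\R)}
\newcommand{\ERb}{\ol{\mathrm{ERoot}}^{r,\mathrm{trop}}_g(\R)}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{The skeleton of the moduli space of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the skeleton of Jarvis's moduli space of $r$-th roots of $\omega^\ell(\sum a_ip_i)$ for all $r$, $\ell$ and $a_i$, in every genus and every characteristic not dividing $r$. It is isomorphic to a tropical moduli space of enhanced flows. These are flows on stable graphs, together with an ideal at each vertex and an element of a torsor under an explicit finite abelian group. This lifts the comparison morphism of Abreu, Pacini and Secco to an isomorphism. We deduce that in genus at least two the boundary complex of each component is simply connected.
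\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $r\geq1$ and a sequence of integers $\R=(a_1,\dots,a_n,\ell)$. Smooth pointed curves with an $r$-th root of $\omega^\ell(\sum a_ip_i)$ form an \'etale cover of $\M_{g,n}$. Spin curves, $r$-spin curves and Prym curves are examples. These covers were compactified by Jarvis \cite{Jar} and by Caporaso, Casagrande and Cornalba \cite{CCC}, among others. We work with Jarvis's smooth stack $\Mr$ of nets of limit roots.

Abramovich, Caporaso and Payne \cite{ACP} identified the skeleton of $\ol\M_{g,n}$ with the moduli space of extended tropical curves. Abreu, Pacini and Secco \cite{APS} built a moduli space of roots on tropical curves, with cones indexed by flows modulo $r$, and a morphism
\[
\Phi\colon\ol\Sigma(\Mr)\to\Rtb .
\]
A flow does not determine a boundary stratum, so $\Phi$ is usually not an isomorphism. The problem of finding the missing data is left open in \cite{APS}. We solve it here for all $g$, $n$, $r$ and $\R$.

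Two kinds of cases have been treated before. For spin curves, Caporaso, Melo and Pacini \cite{CMP} showed that a sign function suffices. When $r$ divides $\ell$, roots are cyclic covers of the curve. The boundary of spaces of Galois covers is described by Bertin and Romagny \cite{BR}, and tropical models appear in \cite{LUZ,EHRSY}. For \'etale covers of prime degree, the comparison with the boundary complex is stated as a conjecture in \cite{EHRSY}, where a proof by Souza is reported to be in progress. Glynn \cite{Gl} describes the skeleton of any complex Hurwitz space by monodromy data up to Hurwitz moves. When $r\nmid\ell$ a root is not a cover of the curve, and these results do not apply.

We start from the well-known description of the strata of a cover as orbits of the stabilizer of a multicurve (see \cite{HV,Gl}), and we classify these orbits using winding numbers \cite{Joh,HJ}. For a single surface and $\ell=1$, the orbits are known from work of Randal-Williams \cite{RW} and of Runkel and Szegedy \cite{RS}; see \cite{Kaw} for framings. Proposition \ref{prop:local} extends this to all $\ell$ by the same method of reduction with Dehn twists. The twist function below is modelled on the edge labels used for $r$-spin surfaces in \cite{RS}.

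\subsection{The results}

Let $\La=\ZZ/r\ZZ$. For each stable graph $\G$ we define a finite set $\E(\G)$ of \emph{enhanced flows}. An enhanced flow consists of a flow $\vr$, an ideal $I_v\subset\La$ for each vertex, and an element of a torsor under a finite abelian group $G(\vr,I)$. The last datum combines the gluing at the nodes with Arf invariants at the vertices. The group and the rules for contracting edges are written out in Section \ref{sec:enh}.

Let $k$ be an algebraically closed field in which $r$ is invertible, as Jarvis's construction requires.

\begin{theorem*}[Theorem \ref{thm:strata}]
The strata of $\Mr$ over $k$ are in bijection with the isomorphism classes of pairs $(\G,\theta)$ with $\theta\in\E(\G)$. Closure relations are given by edge contractions. The monodromy group of a stratum is the image of $\Aut(\G,\theta)$ in the permutation group of $E(\G)$.
\end{theorem*}

The pairs $(\G,\theta)$ index the cones of a generalized cone complex $\ER$, with a forgetful map $\rho$ to $\Rt$.

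\begin{theorem*}[Theorem \ref{thm:main}]
There is an isomorphism of extended generalized cone complexes
\[
\Psi\colon\ol\Sigma(\Mr)\xrightarrow{\ \sim\ }\ERb
\]
such that $\rho\circ\Psi=\Phi$. It identifies the retraction onto the skeleton with the tropicalization map.
\end{theorem*}

This determines every fibre of $\Phi$. In particular, $\Phi$ is itself an isomorphism exactly when $g=0$ or $r=1$ (Corollary \ref{cor:fibres}). Over $\CC$, the links of the components of $\ER$ are the boundary complexes of the components of $\Mr$, so they compute top-weight cohomology by \cite[Theorem 5.8]{CGP}.

\begin{theorem*}[Theorem \ref{thm:pi1}]
If $g\geq2$, the link of every connected component of $\ER$ is simply connected.
\end{theorem*}

This can fail for $g=0$ and for $g=1$. It was known for $r=1$ \cite{AlCP} and for tropical \'etale covers of prime degree \cite{EHRSY}. It also follows whenever the stabilizer of a root is known to be generated by Dehn twists, as in \cite{CS}.

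\section{Background material}

Throughout, $2g-2+n>0$ and $r$ divides $\sum a_i+(2g-2)\ell$.

\subsection{Graphs and flows}

Let $\mathbf G_{g,n}$ be the category of stable graphs of genus $g$ with $n$ legs. Its morphisms, called specializations, are compositions of edge contractions and isomorphisms. An edge consists of two half-edges $h,\bar h$. A vertex $v$ has a weight $w(v)$, and $H_v$ is the set of half-edges and legs at $v$.

Let $C^1(\G)$ be the group of $\La$-valued functions $f$ on half-edges with $f(\bar h)=-f(h)$. Let $h^*\in C^1(\G)$ have value $1$ on $h$, value $-1$ on $\bar h$, and value $0$ elsewhere. For a leg we put $h^*=0$. The \emph{coboundaries} are the combinations of the elements $\sum_{h\in H_v}h^*$.

Given $\vr\in C^1(\G)$, set $a_h=\ell-\vr(h)$ for a half-edge $h$, and $a_h=a_i$ if $h$ is the $i$-th leg. We call $\vr$ a \emph{flow} if
\begin{equation}\label{eq:flow}
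\sum_{h\in H_v}a_h=(2-2w(v))\ell\qquad\text{for every vertex }v.
\end{equation}
Reading a half-edge as an edge oriented towards its vertex, these are the flows modulo $r$ of \cite{APS}. There are $r^{b_1(\G)}$ of them. For $e=\{h,\bar h\}$ put $m_e=r/\gcd(r,\vr(h))$.

The space $\Rt$ is the colimit of the cones $\RR_{\geq0}^{E(\G)}$ over all pairs $(\G,\vr)$. The point $(x_e)$ represents the tropical curve with edge lengths $m_ex_e$, together with the tropical root attached to $\vr$ in \cite[Section 4]{APS}.

\subsection{Nets of limit roots}

We use the following results of \cite[Section 2.4]{Jar}, recalled in \cite[Section 6.1]{APS}. The stack $\Mr$ is a smooth proper Deligne--Mumford stack over $\ZZ[1/r]$, with a quasi-finite map $\pi$ to $\ol\M_{g,n}$. A net on a curve with dual graph $\G$ has a flow: $\vr(h)$ is the vanishing order, on the branch $h$, of the map from the $r$-th power of the root to $\omega^\ell(\sum a_ip_i)$. In suitable local coordinates at this net, $\pi$ is given by
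\begin{equation}\label{eq:local}
\zeta_e=\tau_e^{m_e}\qquad(e\in E(\G)),
\end{equation}
where $\zeta_e$ smooths the node $e$, and by the identity on the other coordinates.

Thus the boundary is a relative normal crossings divisor. Over $k$, the \emph{strata} are the connected components of the loci with fixed dual graph. The skeleton $\ol\Sigma(\Mr)$ is the colimit of the extended cones of the strata under face maps and monodromy. It comes with a retraction $\mathbf p$ from the analytification \cite[Section 6]{ACP}.

\subsection{Roots on surfaces}

Let $S$ be a compact oriented surface of genus $g$ with boundary curves $\partial_1,\dots,\partial_n$. Let $\hat S$ be obtained by capping them, and let $\Mod=\pi_1(\M_{g,n})$ be the pure mapping class group. Curves on $S$ are simple and closed. Boundary curves are oriented with the surface on their left.

Let $US$ be the space of nonzero tangent vectors. For $\xi\in H^1(US,\La)$ and an oriented curve $c$, write $\xi(c)$ for the value of $\xi$ on the velocity lift of $c$. Orient the fibre counterclockwise, and set
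\[
\Xi=\{\xi\in H^1(US,\La):\ \xi(\text{fibre})=\ell,\ \ \xi(\partial_i)=a_i-\ell\ \text{ for all }i\}.
\]

\begin{lemma}\label{lem:roots}
The $r$-th roots of $\omega^\ell(\sum a_ip_i)$ on a smooth complex pointed curve are in bijection with $\Xi$, compatibly with the action of $\Mod$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a local generator of a root. Away from the marked points, $\sigma^r$ is a nowhere vanishing function of degree $\ell$ on nonzero tangent vectors. The $r$-th roots of these functions glue to a $\mu_r$-cover of $US$. Let $\xi$ be its monodromy. Near $p_i$ we can take $\sigma^r=z^{-a_i}dz^\ell$, so $\xi(\partial_i)=a_i-\ell$. The construction works in families, and it is a map of torsors under $\operatorname{Pic}[r]\cong H^1(\hat S,\La)$.
\end{proof}

Let $c^\vee$ denote intersection with $c$. We use three standard facts \cite{HJ,Joh}.
\begin{enumerate}[(W1)]
\item Reversing $c$ changes the sign of $\xi(c)$. The values of $\xi$ on the boundary curves of a subsurface $S'$ add up to $\ell\chi(S')$.
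\item The Dehn twist about $c$, of suitable handedness, sends $\xi$ to $\xi+\xi(c)c^\vee$. This also holds for classes relative to finitely many vectors based away from $c$.
\item If $\eta\in H^1(US',\ZZ/2)$ is nonzero on the fibre, there is a quadratic refinement $q$ of the intersection form on $H_1(S',\ZZ/2)$ with $q(c)=\eta(c)+1$ for every curve $c$.
\end{enumerate}
If $c_1,c_2$ are two boundary curves of a pair of pants, the reverse of the third is a \emph{band sum} $c_1\#c_2$. It is homologous to $c_1+c_2$, and (W1) gives
\begin{equation}\label{eq:band}
\xi(c_1\#c_2)=\xi(c_1)+\xi(c_2)+\ell .
\end{equation}

A \emph{multicurve of type $\G$} is an isotopy class $\bc$ of disjoint curves $c_e$ cutting $S$ into pieces $S_v$ of genus $w(v)$, with boundary curves labelled $\partial_h$ for $h\in H_v$. These multicurves form one $\Mod$-orbit. The stabilizer $P(\bc)$ of $\bc$ with its labels is generated by the twists about curves in the pieces. It is an extension of $\prod_v\pi_1(\M_{w(v),H_v})$ by the group generated by the twists about the $c_e$; see \cite{FM}.

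\section{Enhanced flows}\label{sec:enh}

Suppose that $\ord_2(\ell)<\ord_2(r)$, and put $\lambda=2^{\ord_2(\ell)}$. For $x\in\lambda\La$ let $|x|\in\ZZ/2$ be the parity of $x/\lambda$. Thus $|\ell|=1$. An ideal of $\La$ is \emph{spin} if it lies in $\lambda\La$. If $\ord_2(\ell)\geq\ord_2(r)$, for instance if $r$ is odd, no ideal is spin.

Fix a flow on $\G$. An ideal $I_v\subset\La$ is \emph{admissible} at $v$ if
\[
\begin{cases}
I_v=0&\text{when }w(v)=0,\\
a_h\in I_v\text{ for all }h\in H_v&\text{when }w(v)=1,\\
a_h\in I_v\text{ for all }h\in H_v,\text{ and }\ell\in I_v&\text{when }w(v)\geq2.
\end{cases}
\]
Given such an ideal, $v$ is a \emph{spin vertex} if $w(v)>0$ and $I_v$ is spin. A spin vertex is \emph{rigid} if $w(v)=1$ and $|a_h|=0$ for all $h\in H_v$.

\begin{definition}
A \emph{decoration} of $\G$ consists of:
\begin{enumerate}[(i)]
\item a flow $\vr$ and an admissible ideal $I_v$ at each vertex;
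\item a \emph{sign} $\ep_v\in\ZZ/2$ at each vertex, where $\ep_v=0$ if $v$ is not spin, and where for rigid $v$ we require that $\ep_v=1$ if and only if $I_v\subset2\lambda\La$;
\item a total order on each $H_v$;
\item a \emph{twist}, that is, a $\La$-valued function $t$ on half-edges with $t(h)+t(\bar h)=\ell$.
\end{enumerate}
An \emph{enhanced flow} is a class of decorations under the equivalence relation generated by the following moves.
\begin{enumerate}[(M1)]
\item Add to $t$ a coboundary or an element $(\ell-a_h)h^*$.
\item If $h'$ immediately follows $h$ in $H_v$, exchange them and add $a_{h'}h^*$ to $t$.
\item If $w(v)>0$, $h\in H_v$ and $b\in I_v+(\ell)$, add $bh^*$ to $t$. If $v$ is spin, add $|b|\,|a_h|$ to $\ep_v$ at the same time.
\end{enumerate}
We write $\E(\G)$ for the set of enhanced flows.
\end{definition}

The moves preserve $\vr$ and $I=(I_v)$. Let $V^\pm$ be the set of spin vertices that are not rigid. Define
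\[
G(\vr,I)=\bigl(C^1(\G)\oplus(\ZZ/2)^{V^\pm}\bigr)/K,
\]
where $K$ is generated by the translations in (M1) and (M3), and by the elements
\begin{equation}\label{eq:braid}
a_{h'}h^*+a_hh'^*\qquad(h\neq h'\text{ at the same vertex}).
\end{equation}

\begin{prop}\label{prop:torsor}
The enhanced flows with given $\vr$ and $I$ form a torsor under $G(\vr,I)$.
\end{prop}

\begin{proof}
By (M2) we can fix the orders. Consider a sequence of moves and inverse moves that restores the orders. It exchanges each pair $h,h'$ an even number of times. Two consecutive exchanges of this pair contribute a multiple of \eqref{eq:braid}, so $(t,\ep)$ changes by an element of $K$. Conversely, to add \eqref{eq:braid}, make $h$ and $h'$ adjacent, apply (M2) twice, and undo the initial moves.
\end{proof}

\begin{cons}\label{cons:contract}
Let $e=\{h,\bar h\}$ be an edge, with $h\in H_v$ and $\bar h\in H_{v'}$. Let $v_0$ be its image in $\G/e$. We define the contraction of an enhanced flow.
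\begin{enumerate}[(i)]
\item If $v\neq v'$, use the moves to make $h$ last in $H_v$, $\bar h$ first in $H_{v'}$, and $t(\bar h)=0$. Order $H_{v_0}$ by listing $H_v\setminus\{h\}$ and then $H_{v'}\setminus\{\bar h\}$. Let $I_{v_0}$ be the smallest admissible ideal containing $I_v+I_{v'}$. If $v_0$ is spin, put $\ep_{v_0}=\ep_v+\ep_{v'}$.
\item If $v=v'$, use the moves to make $\bar h$ immediately follow $h$, and then delete both. Let $I_{v_0}$ be the smallest admissible ideal containing $I_v$, $\vr(h)$ and $t(h)$. If $v_0$ is spin, put
\[
\ep_{v_0}=\ep_v+(|\vr(h)|+1)(|t(h)|+1).
\]
\end{enumerate}
All other data are kept. Theorem \ref{thm:orbits} shows that the result is independent of the choices, and that these rules make $\E$ a functor on $\mathbf G_{g,n}$.
\end{cons}

\begin{example}[Spin curves]
Let $r=2$ and $\R=(0,\dots,0,1)$. The edges with $\vr=0$ form a spanning subgraph $\G_0$ with even valences. The relations kill all other edges and identify the remaining generators on each component of $\G_0$. At a rigid vertex, the choice of $I_v$ is equivalent to the choice of a sign. So an enhanced flow is $\G_0$ with one sign for each component of positive genus, as in \cite{CMP}.
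\end{example}

\begin{example}[Cyclic covers and Prym curves]
Let $r$ be prime and $r\mid\ell$. Call $v$ free if $I_v=0$ and $a_h=0$ for all $h\in H_v$. The relations kill every edge at a vertex that is not free. A free vertex contributes only its coboundary. Hence the orders play no role, and $G(\vr,I)=H^1(\G_0,\La)$ for the subgraph $\G_0$ induced on the free vertices. These are the data of the tropical covers in \cite{EHRSY}.
\end{example}

\begin{example}[Odd prime order]
Let $r$ be an odd prime not dividing $\ell$. Then $G(\vr,I)\cong\La^m$. Here $m$ counts the circuits that have $\vr=0$ on their edges, weight zero at their vertices, and $a_h=0$ for every other half-edge or leg at these vertices. Indeed, a homomorphism $G(\vr,I)\to\La$ is a $1$-cycle $(f_h)$ that is supported where $\vr=0$, avoids the vertices of positive weight, and satisfies $a_{h'}f_h+a_hf_{h'}=0$. Any two half-edges of its support at a vertex have opposite values. Hence there are exactly two at each vertex it meets, and the others have $a_{h'}=0$.
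\end{example}

\section{Orbits of roots}

Fix a multicurve $\bc$ of type $\G$. In this section we identify $\Xi/P(\bc)$ with $\E(\G)$.

\subsection{The decoration of a root}

A \emph{star} in $S_v$ consists of a tangent vector $\nu_v$ at an interior point $o_v$, and of embedded arcs $\gamma_h$ from $o_v$ to $\partial_h$ for $h\in H_v$. The arcs start with velocity $\nu_v$ and are otherwise disjoint. A regular neighbourhood of the union of the star and $\partial S_v$ is planar. We draw it with the holes in a horizontal row, $o_v$ above them, $\nu_v$ pointing down, and all arcs descending. This orders $H_v$ from left to right.

The complement $Y_v$ of this neighbourhood has genus $w(v)$ and one boundary curve. Choose a geometric symplectic basis $\alpha_i,\beta_i$ of $Y_v$. A \emph{spine} is a choice of stars such that $\gamma_h$ and $\gamma_{\bar h}$ join to a smooth arc, transverse to $c_e$, for each edge $e=\{h,\bar h\}$.

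Let $\xi\in\Xi$. Put $\vr(h)=-\xi(\partial_h)$, so that $\xi(\partial_h)=a_h-\ell$ for all $h\in H_v$. By (W1), $\vr$ is a flow. Let $I_v$ be the ideal generated by the values of $\xi$ on the nonseparating curves of $S_v$. At each vertex write $x_i=\xi(\alpha_i)$ and $y_i=\xi(\beta_i)$.

\begin{lemma}\label{lem:ideal}
The ideal $I_v$ is the smallest admissible ideal containing all $x_i,y_i$. If $w(v)>0$, all values of $\xi$ on $H_1(US_v)$ lie in $I_v+(\ell)$.
\end{lemma}

\begin{proof}
We may assume $w(v)>0$. Let $I'$ be the smallest admissible ideal containing all $x_i,y_i$. By \eqref{eq:band}, the nonseparating curves $\alpha_1\#\partial_h$ and, if $w(v)\geq2$, $\alpha_1\#\alpha_2$ have values $x_1+a_h$ and $x_1+x_2+\ell$. Hence $I'\subset I_v$.

The group $H_1(US_v)$ is generated by the fibre and the lifts of the $\alpha_i,\beta_i,\partial_h$. This proves the second assertion, and also the first if $w(v)\geq2$. If $w(v)=1$, cap $S_v$ to a flat torus. Modulo $I'$, the class $\xi$ agrees on these generators with $\ell$ times the winding number. A nonseparating curve is isotopic in the torus to a geodesic, so it has winding number zero. Thus $I_v\subset I'$.
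\end{proof}

If $v$ is spin, (W3) applied to $|\xi|$ gives a quadratic form $q$ on $H_1(S_v,\ZZ/2)$, with $q(\partial_h)=|a_h|$. We set
\begin{equation}\label{eq:arf}
\ep_v=\operatorname{Arf}(q|_{Y_v})=\sum_i(|x_i|+1)(|y_i|+1).
\end{equation}
By Lemma \ref{lem:ideal}, this has the required value at a rigid vertex. Put $\ep_v=0$ at the other vertices.

Finally, lift $\xi$ to a class relative to the vectors $\nu_v$ and the terminal velocities of the arcs $\gamma_h$. For $h\in H_v$ and $\bar h\in H_{v'}$, follow the velocity lift of the edge from $\nu_v$ to $-\nu_{v'}$, and then make a counterclockwise half turn. Let $t(h)$ be the value of $\xi$ on this path. The paths for $h$ and $\bar h$ compose to a loop homotopic to the fibre, so $t(h)+t(\bar h)=\ell$. Changing the lift of $\xi$ adds an arbitrary coboundary to $t$. This completes the decoration attached to $\xi$ and the spine.

\begin{lemma}\label{lem:coords}
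For a fixed spine, the flow, the twist modulo coboundaries, and the values $x_i,y_i$ at all vertices determine $\xi$, and they can be prescribed arbitrarily. Every decoration is attached to some spine and some $\xi$.
\end{lemma}

\begin{proof}
The curves $c_e$, the cycles of the spine and the $\alpha_i,\beta_i$ generate $H_1(\hat S)$. So these data determine $\xi$. There are $r^{2b_1(\G)+2\sum w(v)}=r^{2g}$ possible data, so all occur.

All orders are realized by spines. It remains to realize an ideal $I_v=(d)$ and a sign at a vertex of positive weight. Taking $x_1=d$ and all other coordinates zero gives the ideal $I_v$. Suppose that $v\in V^\pm$. Then $|d|=1$, and admissibility forces into the ideal an element of parity $1$, namely $\ell$ or some $a_h$. So $x_1=2d$ gives the same ideal and the other sign.
\end{proof}

\subsection{The orbits at one vertex}

Fix $\vr$ and $v$, and write $w$, $I$, $\ep$ for $w(v)$, $I_v$, $\ep_v$. Let $s_h$ be the value of $\xi$ on the velocity lift of $\gamma_h$. The relative class on $S_v$ is determined by the tuple $(x,y,s)\in\La^{2w}\times\La^{H_v}$. Let $M_v$ be the group of permutations of these tuples generated by the twists about curves in $S_v\setminus\{o_v\}$. Write $\be_h$ for the standard basis of $\La^{H_v}$.

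\begin{prop}\label{prop:local}
If $w=0$, then $M_v$ is the group of translations generated by
\begin{equation}\label{eq:planar}
(\ell-a_h)\be_h\quad\text{and}\quad a_{h'}\be_h+a_h\be_{h'}\qquad(h\neq h').
\end{equation}
If $w>0$, then $(x,y,s)$ and $(x',y',s')$ lie in the same $M_v$-orbit if and only if $I=I'$, all $s'_h-s_h$ lie in $I+(\ell)$, and, when $I$ is spin,
\begin{equation}\label{eq:sign}
\ep'-\ep=\sum_{h\in H_v}|s'_h-s_h|\,|a_h|.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: planar twists.} Suppose that $c$ cuts off a planar subsurface containing the holes in $A\subset H_v$ but not $o_v$. By (W1) and (W2), the twist about $c$ fixes $(x,y)$ and translates $s$, up to sign, by
\[
\Bigl(\ell-\sum_{h\in A}a_h\Bigr)\sum_{h\in A}\be_h=\sum_{h\in A}(\ell-a_h)\be_h-\sum_{\{h,h'\}\subset A}(a_{h'}\be_h+a_h\be_{h'}).
\]
Taking sets $A$ of size one and two shows that $M_v$ contains the translations \eqref{eq:planar}, for every $w$. If $w=0$, every curve has this form, and we are done. From now on let $w>0$ and $J=I+(\ell)$.

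\emph{Step 2: the conditions are necessary.} They define an equivalence relation, so it suffices to consider one twist, about a curve $c$. It preserves $I$ by definition. It adds $n_h\xi(c)\in J$ to $s_h$, where $n_h$ is the intersection number of $c$ and $\gamma_h$.

Let $I$ be spin. If $|\xi(c)|=0$, both sides of \eqref{eq:sign} vanish. Otherwise $q(c)=0$, and the twist replaces $q$ by $q+c^\vee$. Modulo $2$ we have $c=c_Y+\sum n_h\partial_h$ with $c_Y\in H_1(Y_v,\ZZ/2)$. Hence
\[
\ep'-\ep=q(c_Y)=q(c)+\sum n_hq(\partial_h)=\sum n_h|a_h|,
\]
which is \eqref{eq:sign}.

\emph{Step 3: available operations.} By (W2) and \eqref{eq:band}, $M_v$ contains the following operations. Each fixes the coordinates not mentioned.
\begin{enumerate}[(a)]
\item The twists about $\alpha_i,\beta_i$ give the action of $\SL_2(\ZZ)$ on $(x_i,y_i)$. It is transitive on the pairs that generate a given ideal.
\item The twist about $\alpha_i\#\alpha_j\subset Y_v$ adds $x_i+x_j+\ell$ to both $y_i$ and $y_j$.
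\item Form $\alpha_i\#\partial_h$ with a band that misses the star. Its twist, followed by the inverse twist about $\alpha_i$, adds $a_h$ to $y_i$ and $\pm(x_i+a_h)$ to $s_h$.
\end{enumerate}
Write $I=(d)$ and $J'=(\ell+d,\ell-d)\subset J$. The ideals $J'$ and $J$ agree at odd primes. Comparing $2$-adic valuations shows that $J'=J$ unless $I$ is spin and $|d|=1$. In that case $J'=\{b\in J:|b|=0\}$.

\emph{Step 4: a normal form for $(x,y)$.} In a given orbit, choose a tuple for which the ideal $(x_1,y_1)$ is maximal under inclusion. By (a) we may assume $y_1=0$. Maximality and (c) give $a_h\in(x_1)$. For $j\geq2$, maximality and (b) give $x_j+\ell\in(x_1)$, and this remains true after any operation (a) on the $j$-th pair. One such operation makes $x_j=0$. Hence $\ell\in(x_1)$, and then $x_j,y_j\in(x_1)$. By Lemma \ref{lem:ideal}, $(x_1)=I$. So we can reach $(x_1,y_1)=(d,0)$ and $x_j=0$ for $j\geq2$.

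Let $w\geq2$, so that $J=I$. Use (a) to make $(x_1,y_1)=(\pm d,0)$, apply (b) to the indices $1,j$, and restore the first pair by (a). This adds $\ell\pm d$ to $y_j$. Thus $y_j$ can be changed by any element of $J'$.

If $I$ is not spin, we reach $y=0$. If $I$ is spin, (b) for the indices $2,j$ changes both $|y_2|$ and $|y_j|$. So we reach $y_2\in\{0,d\}$ and $y_j=0$ for $j\geq3$. If some $|a_h|=1$, then (c) changes $|y_2|$, and we again reach $y=0$. If all $|a_h|=0$, then $y_2$ is determined by $\ep=|y_2|+w-1$, and \eqref{eq:sign} says that $\ep=\ep'$.

Consequently two tuples that satisfy the conditions can be brought to the same $(x,y)$, with $(x_1,y_1)=(d,0)$. By Step 2 we still have $s'-s\in J^{H_v}$, and $\sum|s'_h-s_h|\,|a_h|=0$ in the spin case.

\emph{Step 5: adjusting $s$.} Make $(x_1,y_1)=(\pm d,0)$, apply (c), and restore $(d,0)$ by (a). This is possible because $a_h\in(d)$. Up to sign, the result is to add $(a_h\pm d)\be_h$ to $s$. Together with $(\ell-a_h)\be_h$, this allows us to add any element of $J'^{H_v}$ while keeping $(x,y)$. If $J'=J$, we are done.

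Otherwise $(J/J')^{H_v}=(\ZZ/2)^{H_v}$. In this quotient, \eqref{eq:planar} yields $\be_h$ when $|a_h|=0$, and $\be_h+\be_{h'}$ when $|a_h|=|a_{h'}|=1$. These vectors span the kernel of $(b_h)\mapsto\sum b_h|a_h|$, which contains the image of $s'-s$.
\end{proof}

\subsection{The orbits for a multicurve}

\begin{theorem}\label{thm:orbits}
The decoration of a root induces a bijection $\Xi/P(\bc)\to\E(\G)$, independent of the spine. Under these bijections, Construction \ref{cons:contract} is the projection $\Xi/P(\bc)\to\Xi/P(\bc\setminus c_e)$. In particular, $\E$ is a functor on $\mathbf G_{g,n}$ that sends specializations to surjections.
\end{theorem}

\begin{proof}
First fix a spine. The action of $P(\bc)$ is generated by the groups $M_v$. An element of $M_v$ changes the coordinates $x,y$ only at $v$, and adds $\sum_{h\in H_v}(s'_h-s_h)h^*$ to $t$. By Proposition \ref{prop:local} and Lemma \ref{lem:coords}, two classes lie in the same orbit exactly when they have the same $\vr$ and $I$ and their pairs $(t,\ep)$ differ by an element of $K$. By Proposition \ref{prop:torsor} the map is therefore well defined and injective. It is surjective by Lemma \ref{lem:coords}, whose proof applies to any spine with the given orders.

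Next we change the spine. Two spines with the same orders differ by isotopy and an element of $P(\bc)$, because cutting $S_v$ along any star gives a surface of genus $w(v)$ with one boundary curve. So they define the same map.

To change the orders, suppose that $h'$ immediately follows $h$. Reroute $\gamma_h$ so that it descends on the right of the hole $h'$, passes below it, rises between the two holes, and turns left and down to its old endpoint. This exchanges $h$ and $h'$ and preserves $Y_v$. The new arc has total turning zero in the plane. Hence $s_h$ increases by the value of $\xi$ on the clockwise loop around the hole $h'$, lifted with a constant vector. This value is $\xi(\partial_{h'})+\ell=a_{h'}$. So the decoration changes by (M2), and the map is independent of the spine.

Now take a decoration normalized as in Construction \ref{cons:contract}, and realize it by Lemma \ref{lem:coords}.

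In case (i), draw the edge $e$ in a disc as a letter U, with $o_v$ at the upper left and $o_{v'}$ at the upper right. The other arcs at $o_v$ lie to its left, and those at $o_{v'}$ lie to its right. The path defining $t(\bar h)$ turns by $-\pi$ and then by $\pi$. So it is homotopic to the horizontal translation of $\nu_{v'}$ to $\nu_v$. Slide $o_{v'}$ horizontally to $o_v$ and delete $e$. We obtain a spine for $\bc\setminus c_e$ with the concatenated order. The twist is unchanged because $t(\bar h)=0$. The bases of $Y_v$ and $Y_{v'}$ together form a basis of $Y_{v_0}$.

In case (ii), the edge is a loop with a cusp at $o_v$. Since $h$ and $\bar h$ are adjacent, we can round off the cusp away from the other arcs. The rounding is a counterclockwise half turn, so the resulting curve $\beta$ has $\xi(\beta)=t(h)$. Deleting $\gamma_h$ and $\gamma_{\bar h}$ gives a spine for $\bc\setminus c_e$. A basis of $Y_{v_0}$ consists of the basis of $Y_v$ and the pair $c_e,\beta$, with $\xi(c_e)=\pm\vr(h)$.

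In both cases Lemma \ref{lem:ideal} and \eqref{eq:arf} give the ideal and the sign prescribed in Construction \ref{cons:contract}. Finally, the decoration is natural under diffeomorphisms, so the bijections respect isomorphisms of graphs. The last assertion follows.
\end{proof}

\section{Moduli of enhanced roots}

Let $\mathbf E$ be the category of pairs $(\G,\theta)$ with $\theta\in\E(\G)$. Its morphisms are the specializations that carry one enhanced flow to the other.

\begin{definition}
The \emph{moduli space of enhanced tropical roots} and its extension are
\[
\ER=\varinjlim\RR_{\geq0}^{E(\G)},\qquad\ERb=\varinjlim\ol\RR_{\geq0}^{E(\G)},
\]
with colimits taken over the face maps induced by $\mathbf E$. The forgetful map $\rho$ sends the cone of $(\G,\theta)$ identically to the cone of the underlying pair $(\G,\vr)$.
\end{definition}

Thus a point is an isomorphism class of tropical curves with a root and an enhancement of the flow of that root.

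\begin{prop}
The space $\ER$ has pure dimension $3g-3+n$. It is connected for $g=0$. For $g=1$ it has one connected component for each positive divisor of $\gcd(r,a_1,\dots,a_n)$. For $g\geq2$, each positive divisor $d$ of $\gcd(r,\ell,a_1,\dots,a_n)$ contributes two components if $\ell/d$ is odd while $r/d$ and all $a_i/d$ are even, and one component otherwise.
\end{prop}

\begin{proof}
Every stable graph is a specialization of one with $3g-3+n$ edges, and enhanced flows lift by Theorem \ref{thm:orbits}. The components correspond to the enhanced flows on the graph without edges. Such an enhanced flow is an admissible ideal $(d)$ and, if the vertex lies in $V^\pm$, a sign. The sign survives (M3) exactly when all $|a_i|=0$.
\end{proof}

The \emph{link} of a component is its locus $\sum x_e=1$.

\begin{theorem}\label{thm:pi1}
If $g\geq2$, the link of every connected component of $\ER$ is simply connected.
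\end{theorem}

\begin{proof}
By Theorem \ref{thm:orbits}, the link is the quotient of the curve complex of $S$ by the stabilizer $Q\subset\Mod$ of some $\xi\in\Xi$. The curve complex is simply connected \cite{Har}. By Armstrong's theorem \cite{Arm}, the fundamental group of the quotient is $Q$ modulo the subgroup generated by the elements with a fixed point. Let $Q_0$ be generated by the elements of $Q$ that preserve a nonempty multicurve, possibly permuting its curves. It suffices to prove $Q_0=Q$.

Let $(d)$ be the ideal of $\xi$ on $S$, with $d\mid r$. By Lemma \ref{lem:ideal} we can divide $\xi$, $r$ and $\R$ by $d$ without changing $Q$. So assume $d=1$. Let $u\in\La$ be the idempotent whose $p$-primary component is $1$ if $p\mid\ell$ and $0$ otherwise. Then $\ell\pm u$ are units. A \emph{$u$-curve} is an oriented nonseparating curve $c$ with $\xi(c)=u$. A \emph{pair} is an ordered pair of disjoint oriented curves with connected complement.

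\emph{Step 1: transitivity.} Let $\G$ have one vertex $v$ and one or two loops, and fix a flow with $\vr(h)=u$ for some $h$. We claim that an enhancement of $\vr$ is determined by its contraction to the graph without edges.

If $w(v)>0$, then $I_v=\La$, so (M2) and (M3) allow us to fix the order and the twist. Only the sign remains, and only when $v$ is spin. If some leg has $|a_i|=1$, then (M3) changes the sign at will. Otherwise it is determined by the sign of the contraction.

If $w(v)=0$, there is a second loop $\{h',\bar h'\}$. The group $K$ contains
\[
uh^*,\qquad a_ih^*,\qquad a_{h'}h^*+a_hh'^*,\qquad a_{\bar h'}h^*-a_hh'^*.
\]
The last two add up to $2\ell h^*$, and $a_h$ is a unit. So $G(\vr,I)$ is generated by $h^*$ and is killed by the ideal $(u,2\ell,a_1,\dots,a_n)$. This ideal is $\La$ unless $\ell$ is odd and $r$ and all $a_i$ are even. In that case it is $2\La$, and adding $h^*$ changes the sign of the contraction by $|u|+1=1$. This proves the claim.

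By Theorem \ref{thm:orbits}, $Q$ is therefore transitive on $u$-curves. It is also transitive on the pairs $(c,z)$ with $\xi(c)=u$ and a given value of $\xi(z)$. Hence two $u$-curves $c,c'$ are $Q_0$-equivalent in either of these cases:
\begin{enumerate}[(i)]
\item $(c,z)$ and $(c',z)$ are pairs for some $z$;
\item $(c,c')$ is a pair, since an element of $Q$ then exchanges $c$ and $c'$.
\end{enumerate}
The group $Q_0$ contains the stabilizer in $Q$ of any curve. It remains to show that all $u$-curves are $Q_0$-equivalent.

\emph{Step 2: good curves.} Let $p$ range over the primes dividing $\gcd(r,\ell)$. The reduction $\xi_p$ of $\xi$ is a nonzero class in $H^1(S,\FF_p)$. A piece of positive genus contains a nonseparating curve of value $u$ exactly when $u$ lies in its ideal, by the normal form in Proposition \ref{prop:local}. By Lemma \ref{lem:ideal}, this happens exactly when no $\xi_p$ vanishes on the piece.

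Call a nonseparating curve $z$ \emph{good} if no $\xi_p$ is a multiple of $z^\vee$. Then there are $u$-curves forming a pair with $z$. By (i) they lie in a single $Q_0$-orbit $N(z)$.

Suppose that $(z,z')$ is a pair and that no $\xi_p$ vanishes on both curves. Then both are good, and we claim that $N(z)=N(z')$. Choose disjoint one-holed tori with bases $z,\beta$ and $z',\beta'$, and put $x=\xi_p(z)$, $x'=\xi_p(z')$. Twisting about $z$, $z'$ and $z\#z'$ changes $(\xi_p(\beta),\xi_p(\beta'))$ by $(x,0)$, $(0,x')$ and $(x+x',x+x')$. These vectors span $\FF_p^2$. By the Chinese remainder theorem, we can make both values nonzero for every $p$. Then each torus contains a $u$-curve. One lies in $N(z')$ and the other in $N(z)$, so the claim follows from (ii).

\emph{Step 3: tori.} Let $T\subset S$ be a one-holed torus. Each $p$ excludes at most one point of $\mathbb P(H_1(T,\FF_p))$, so $T$ contains good curves. Choose a nonseparating curve $z'$ outside $T$ whose value generates the ideal of $S\setminus T$. If $\xi_p(z')=0$, then $\xi_p$ vanishes outside $T$. If it also vanishes on a nonseparating curve $z\subset T$, it is a multiple of $z^\vee$. Step 2 therefore gives $N(z)=N(z')$ for every good $z\subset T$. Call this orbit $N(T)$. Every $u$-curve is disjoint from some $T$, and then lies in $N(T)$.

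\emph{Step 4: $N(T)$ is independent of $T$.} Let $T^+\supset T$ be a two-holed torus and let $f$ be supported in $T^+$. We show that $N(fT)=N(T)$. Choose a basis $\alpha,\beta$ of $T$ such that every curve of $T^+$ homologous to $\alpha$ or $\beta$ modulo $\partial T^+$ is good. This is possible because each $p$ excludes at most one of the $p+1$ points of $\mathbb P^1(\FF_p)$, and $\SL_2(\ZZ)$ surjects onto $\prod_p\SL_2(\FF_p)$.

By the Birman exact sequence, $f=f_1\cdots f_mf_0$, where $f_0$ preserves $T$ and each other $f_j$ pushes a fixed hole of $T^+$ along a loop parallel to $\alpha$ or $\beta$. Such a push fixes $\alpha$ or $\beta$, and it acts trivially on homology modulo $\partial T^+$. So the tori $f_1\cdots f_{j-1}T$ and $f_1\cdots f_jT$ share a good curve. Hence $N(fT)=N(T)$.

Each of the standard twist generators of $\Mod$ \cite[Section 4.4]{FM} either preserves the last handle $T$ or is supported in a two-holed torus containing $T$. Applying the preceding argument to all translates of $T$ shows that $N$ is constant.
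\end{proof}

\begin{remark}
The hypothesis $g\geq2$ is needed. For $(g,n)=(0,5)$ the link is the Petersen graph. For $g=1$, $r=5$ and $\R=(1,-1,0)$ it is again a graph. Take $\G$ with a loop and a bridge, with $\vr=0$. The twists $1$ and $2$ on the loop give two distinct edges of the link with the same endpoints.
\end{remark}

\section{The tropicalization of the moduli space of nets}

\subsection{The strata}

For a stable graph $\G$ we define, over $\ZZ[1/r]$,
\[
\ol\Z_\G=\Bigl(\Mr\times_{\ol\M_{g,n}}\prod_v\ol\M_{w(v),H_v}\Bigr)_{\mathrm{red}}.
\]
Let $\Z_\G$ be the open part over $\prod_v\M_{w(v),H_v}$. It parametrizes nets on curves whose dual graph is identified with $\G$. By \eqref{eq:local}, $\ol\Z_\G$ is locally the locus where $\tau_e=0$ for $e\in E(\G)$. So it is smooth and proper over $\ZZ[1/r]$, and $\Z_\G$ is dense in every fibre. A specialization $\G\to\G'$ induces a gluing map $\ol\Z_\G\to\ol\Z_{\G'}$. Thus
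\[
\Pi_k(\G)=\pi_0(\ol\Z_{\G,k})=\pi_0(\Z_{\G,k})
\]
is a functor on $\mathbf G_{g,n}$.

\begin{prop}\label{prop:functor}
The functors $\Pi_k$ and $\E$ are isomorphic, compatibly with the underlying flows.
\end{prop}

\begin{proof}
Let $O$ be the strict henselization of $\ZZ[1/r]$ at $\Spec k$, and fix an embedding $O\subset\CC$. The connected components of a smooth proper stack over $O$ correspond bijectively to those of each geometric fibre (see \cite[Theorem 4.17]{DM}). These bijections commute with the gluing maps. They preserve the flow, which is locally constant. So we may assume $k=\CC$. For other fields, the isomorphism we obtain depends on the chosen embedding.

Let $C$ have dual graph $\G$, let $B$ be a small polydisc chart of $\ol\M_{g,n}$ at $C$, and let $B^*\subset B$ be the locus of smooth curves. Identify one of these curves with $\hat S$ so that the vanishing cycles become $\bc$. The identification is unique up to $P(\bc)$.

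By properness and \eqref{eq:local}, the preimage of $B$ has one connected component for each isomorphism class of nets on $C$. Each of these components remains connected over $B^*$. The group $\pi_1(B^*)$ acts on $\Xi$ through the twists about the $c_e$. By Lemma \ref{lem:roots}, the nets on $C$ therefore correspond to the orbits of these twists on $\Xi$.

By \eqref{eq:local}, $\Z_\G$ is proper and \'etale over $\prod_v\M_{w(v),H_v}$. Move $C$ along a loop in this product, and move a nearby smooth curve with it. The resulting mapping class is a lift of the loop to $P(\bc)$. Hence $\Pi_\CC(\G)=\Xi/P(\bc)$.

Now let $\G\to\G'$ correspond to $\bc'\subset\bc$. Start from a smooth root $\xi$ in the chart of a net, and let the coordinates $\tau_e$ with $e\in E(\G')$ tend to zero. The limit lies in the component of $\Z_{\G'}$ given by the $P(\bc')$-orbit of $\xi$. Letting the other coordinates tend to zero joins it, inside $\ol\Z_{\G'}$, to the original net. So $\Pi_\CC(\G)\to\Pi_\CC(\G')$ is the projection of orbit sets. Theorem \ref{thm:orbits} now gives $\Pi_\CC\cong\E$.

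It remains to compare the flows. The cover in Lemma \ref{lem:roots} is defined on the whole family, away from the nodes and marked points. So $\xi(\partial_h)$ can be computed on $C$. If the vanishing order on the branch $h$ is $b$, a local generator satisfies $\sigma^r=z^b(dz/z)^\ell$. Hence $-\xi(\partial_h)=b$, as required.
\end{proof}

In particular, every net has an enhanced flow on its dual graph.

\begin{theorem}\label{thm:strata}
The nets with enhanced flow isomorphic to $(\G,\theta)$ form a single stratum $W_{(\G,\theta)}$ of $\Mr$, and every stratum has this form. Moreover:
\begin{enumerate}[(i)]
\item the monodromy group of $W_{(\G,\theta)}$ is the image of $\Aut(\G,\theta)$ in the permutation group of $E(\G)$;
\item smoothing a set $F$ of nodes of a net in $W_{(\G,\theta)}$ leads to the stratum of the contraction of $(\G,\theta)$ along $F$.
\end{enumerate}
In particular, $W_{(\G,\theta)}$ lies in the closure of $W_{(\G',\theta')}$ if and only if $(\G,\theta)$ specializes to $(\G',\theta')$.
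\end{theorem}

\begin{proof}
The locus of curves with dual graph $\G$ is the quotient stack of $\prod_v\M_{w(v),H_v}$ by $\Aut(\G)$. Hence the locus of nets on such curves is $[\Z_\G/\Aut(\G)]$. By Proposition \ref{prop:functor}, its components are indexed by $\E(\G)/\Aut(\G)$.

The component $\Z_\theta$ of $\Z_\G$ given by $\theta$ is a connected $\Aut(\G,\theta)$-torsor over $W_{(\G,\theta)}$. So the fundamental group of the stratum surjects onto $\Aut(\G,\theta)$. By \eqref{eq:local}, the local branches of the boundary form the local system associated with this torsor and the set $E(\G)$. This proves (i). Statement (ii) is the compatibility of Proposition \ref{prop:functor} with $\G\to\G/F$.
\end{proof}

\subsection{The skeleton}

Give $k$ the trivial valuation. A point of $\Mr^{\mathrm{an}}$ is represented by a map $\psi\colon\Spec R\to\Mr$, where $R$ is a complete valuation ring with algebraically closed residue field. Let $(\G,\theta)$ be the enhanced flow of the special fibre. We define
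\[
\trop(\psi)=\bigl(\operatorname{val}(\psi^*\tau_e)\bigr)_{e\in E(\G)},
\]
a point in the cone of $(\G,\theta)$ in $\ERb$.

\begin{theorem}\label{thm:main}
There is an isomorphism of extended generalized cone complexes $\Psi\colon\ol\Sigma(\Mr)\to\ERb$ with $\Psi\circ\mathbf p=\trop$ and $\rho\circ\Psi=\Phi$. The following diagram commutes:
\[
\begin{tikzcd}[column sep=small]
\Mr^{\mathrm{an}}\arrow[r,"\mathbf p"]\arrow[d]&\ol\Sigma(\Mr)\arrow[r,"\Psi"]\arrow[d]&\ERb\arrow[r,"\rho"]\arrow[d]&\Rtb\arrow[dl]\\
\ol\M_{g,n}^{\mathrm{an}}\arrow[r]&\ol\Sigma(\ol\M_{g,n})\arrow[r,"\sim"]&\ol M_{g,n}^{\mathrm{trop}}
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
At a point of $W_{(\G,\theta)}$, the monoid of effective boundary divisors is freely generated by the divisors $\tau_e=0$. So the extended cone of this stratum is $\ol\RR_{\geq0}^{E(\G)}$, with its standard lattice. By Theorem \ref{thm:strata}, the monodromy maps and face maps between these cones are exactly the maps induced by $\mathbf E$. The two colimits are therefore taken over the same cones and the same maps. This gives the isomorphism $\Psi$.

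The retraction $\mathbf p$ evaluates the valuation on the local equations $\tau_e$ of the boundary, so $\Psi\circ\mathbf p=\trop$. The morphism $\Phi$ of \cite{APS} sends the cone of a stratum identically to the cone of its flow, so $\rho\circ\Psi=\Phi$. Finally, \eqref{eq:local} gives $\operatorname{val}(\zeta_e)=m_e\operatorname{val}(\tau_e)$. Thus the middle vertical map and both maps to $\ol M_{g,n}^{\mathrm{trop}}$ are $(x_e)\mapsto(m_ex_e)$ on cones, and the diagram commutes.
\end{proof}

\begin{corollary}\label{cor:fibres}
The morphism $\Phi$ is surjective. Let $x$ be a point with nonzero coordinates in the cone of $(\G,\vr)$. The fibre of $\Phi$ over $x$ is the set of enhancements of $\vr$, modulo the stabilizer of $x$ in $\Aut(\G,\vr)$. The number of enhancements is $\sum_I\#G(\vr,I)$, summed over all admissible $I$. The morphism $\Phi$ is an isomorphism if and only if $g=0$ or $r=1$.
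\end{corollary}

\begin{proof}
All but the last assertion follow from Theorem \ref{thm:main} and Proposition \ref{prop:torsor}. If $g=0$ or $r=1$, every flow has exactly one enhancement. Otherwise some stable graph has a vertex $v$ of weight one with $H_v=\{h\}$. Then $a_h=0$ by \eqref{eq:flow}, so both $I_v=0$ and $I_v=\La$ are admissible. Keeping the other ideals fixed, we obtain two distinct points in one fibre of $\Phi$.
\end{proof}

\end{document}
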